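\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ess}{\sigma_{\rm ess}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Exceptional times for Anderson localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Anderson model on $\ZZ^d$ with a potential that depends on a time parameter. For the linear motion $H+tW$, with $W$ a bounded non-constant potential of any sign and any rank, we prove that almost surely there are no eigenvalues in the essential spectrum for a dense $G_\delta$ set of $t$. This holds for all $W$ at large disorder, and at every disorder if $W$ is periodic outside a finite set. For this model it removes the restriction to rank one from the instability theorem of Gordon and del Rio, Makarov and Simon. We also show that times without eigenvalues occur when the potential performs an Ornstein--Uhlenbeck motion. At large disorder, localization fails on a set of times of Hausdorff dimension zero for the first motion and one half for the second.
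\end{abstract}
\maketitle

\section{Introduction}
We ask how much of Anderson localization survives when the potential is moved along a path. Let $[\Delta u](x)=\sum_{|y-x|_1=1}u(y)$ on $\ell^2(\ZZ^d)$, $d\ge1$, and let $V_x$, $x\in\ZZ^d$, be independent random variables with a common bounded density $\rho$. We assume that $\rho$ is continuous and positive on an interval $(a,b)$, possibly unbounded, and vanishes elsewhere. The uniform and Gaussian densities are examples. Given $\lambda>0$ and a bounded non-random function $W:\ZZ^d\to\RR$, we set
\begin{equation}\label{line}
H_t=\Delta+\lambda V+tW,\qquad t\in\RR .
\end{equation}
If the disorder is large, say
\begin{equation}\label{large}
\lambda>32d^2\|\rho\|_\infty ,
\end{equation}
then for each fixed $t$ the spectrum of $H_t$ is almost surely pure point \cite{am}. A typical sample is therefore localized for almost every $t$. It is not localized for every $t$.

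\begin{theorem}\label{linear}
Let $W$ be bounded and non-constant. Suppose that \eqref{large} holds, or that $W$ agrees with a periodic function outside a finite set. Then almost surely there is a dense $G_\delta$ set of $t\in\RR$ for which $H_t$ has no eigenvalue in its essential spectrum.
\end{theorem}

Constant $W$ must be excluded because it only shifts the spectrum, and isolated eigenvalues because they are stable. Under the second hypothesis $\lambda$ is arbitrary, and no localization is assumed.

For $W$ supported at one site, this is the instability discovered by Gordon \cite{g1} and by del Rio, Makarov and Simon \cite{dms}; see also \cite{g2} for perturbations of finite rank. Their theorem says that if $\varphi$ is cyclic for a self-adjoint operator $A$, then $A+s\langle\varphi,\cdot\rangle\varphi$ has no eigenvalue in $\sigma(A)$ for a dense $G_\delta$ set of $s$. Related results rest on other special structure. Jitomirskaya and Simon \cite{js} use a reflection symmetry to exclude eigenvalues for generic phases of even almost periodic potentials on $\ZZ$. Gorodetski and Kleptsyn \cite{gk} find a dense $G_\delta$ set of exceptional parameters for monotone families of random products of $2\times2$ matrices.

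The problem of general $W$ arises in the work of De Roeck, Elgart and Fraas on slowly driven disordered systems. They note the lack of rigorous results beyond rank one \cite[Section 2]{def}, and they prove that in dimension one eigenvectors hybridize at all scales as the parameter varies. Theorem \ref{linear} shows, in every dimension, that for generic $t$ no eigenvalue in the essential spectrum survives. Our proof also uses hybridization. An eigenvalue that persisted over an interval of $t$ would be crossed by distant states moving at a different speed, and at a crossing its spectral weight would be split in two. We produce such crossings by a change of variables from $(t,E)$ to the values of the potential at two distant sites. We do not treat singular distributions, nor arbitrary $W$ at small disorder.

It is also natural to let the disorder itself evolve. Let $V_x(t)$ be independent stationary Ornstein--Uhlenbeck processes, that is, centered continuous Gaussian processes with covariance $e^{-|t-t'|}$, and put
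\begin{equation}\label{ou}
H_t=\Delta+\lambda V(t).
\end{equation}
At each fixed time this is the Anderson model with standard Gaussian $\rho$. In the language of \cite{bhps}, the next theorem says that the presence of eigenvalues is dynamically sensitive.

\begin{theorem}\label{brown}
Let $H_t$ be given by \eqref{ou}, with any $\lambda>0$. Almost surely, the set of $t$ for which $H_t$ has no eigenvalues is a dense $G_\delta$, and it has Hausdorff dimension at least $1/2$ in every interval.
\end{theorem}

For rank one perturbations of strongly localized operators, the exceptional couplings form a set of dimension zero \cite{djls}. We show that this remains true for \eqref{line}, and that the bound in Theorem \ref{brown} is sharp.

\begin{theorem}\label{dimension}
Suppose \eqref{large} holds. In both models, almost surely no $H_t$ has absolutely continuous spectrum. The set of $t$ for which the spectrum of $H_t$ is not pure point almost surely has Hausdorff dimension $0$ for \eqref{line} and $1/2$ for \eqref{ou}.
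\end{theorem}

In particular, at large disorder the essential spectrum is purely singular continuous at the times given by Theorems \ref{linear} and \ref{brown}.

Section 2 collects facts about Green's functions at real energies. Theorem \ref{linear} is proved in Section 3, Theorem \ref{brown} in Section 4, and Theorem \ref{dimension} in Section 5.

\section{Preliminaries}
In this section and the next we absorb $\lambda$ into $V$. Then \eqref{large} becomes
$$
q:=4d\sqrt{2\|\rho\|_\infty}<1 .
$$
Let $U$ be a bounded non-random potential and $H=\Delta+U+V$. Finitely supported functions form a core for $H$, so the spectral measure of $\delta_x$ depends weakly continuously on the potential in the topology of pointwise convergence. Vectors are real unless stated otherwise. The Green's functions below are limits of resolvents, and hence are Borel in all parameters.

For finite $F\subset\ZZ^d$, let $H^F$ be the restriction of $H$ to $\ell^2(\ZZ^d\setminus F)$. We call $E\in\RR$ \emph{exceptional} if it is an eigenvalue of some $H^F$, with $F=\emptyset$ allowed, or if $\langle\delta_x,(H-E-i\varepsilon)^{-1}\delta_y\rangle\to0$ as $\varepsilon\downarrow0$ for some $x,y$. For every $V$ the exceptional energies form a null set. Indeed, this matrix element is the Borel transform of a signed measure whose moment of order $|x-y|_1$ is positive, so its boundary values are non-zero almost everywhere. By Fubini, almost every $E$ is almost surely non-exceptional.

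If $E$ is non-exceptional and $(H-E)g_x=\delta_x$ with $g_x\in\ell^2$, then $g_x$ is the limit of $(H-E-i\varepsilon)^{-1}\delta_x$, so it vanishes nowhere. We call a non-exceptional $E$ \emph{regular} if $g_x$ exists for all $x$. This is essentially the condition of Simon and Wolff \cite{sw}. Note that $g_x(y)=g_y(x)$.

We call a finite set $F$ \emph{solvable} if for each $c\in\RR^F$ there is exactly one $\varphi\in\ell^2$ with $\varphi|_F=c$ and $(H-E)\varphi=0$ off $F$. We then write $\varphi=\Psi_Fc$ and define a matrix $M_F$ by
$$
(H-E)\Psi_Fc=(V_F-M_F)c\quad\text{on $F$},
$$
where $V_F$ is the diagonal matrix with entries $V_x$, $x\in F$. Solvability, $\Psi_F$ and $M_F$ do not depend on $V_F$. If $E$ is regular, then $(g_x(y))_{x,y\in F}$ is invertible, because $E$ is not an eigenvalue of $H^F$; hence every $F$ is solvable. Conversely, if $F$ is solvable and $E$ is non-exceptional, then $V_F-M_F$ is invertible and $g_x$ exists for $x\in F$.

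If $F$ is solvable for two pairs $(U,E)$ and $(U',E')$, the symmetry of $H$ gives
\begin{equation}\label{green}
\langle M_Fc,c'\rangle-\langle c,M_F'c'\rangle=\big\langle\Psi_Fc,\,(E-E'-U+U')\Psi'_Fc'\big\rangle .
\end{equation}
In particular, $M_F$ is symmetric. For $F=\{x\}$ we write
$$
\psi_x=\Psi_{\{x\}}1=\frac{g_x}{g_x(x)},\qquad \xi_x=M_{\{x\}}=V_x-\frac1{g_x(x)} .
$$
Thus $\xi_x$ is the value of $V_x$ that makes $\psi_x$ an eigenvector with eigenvalue $E$.

The following zero-one law is essentially that of Aizenman and Warzel \cite{aw}.

\begin{lemma}\label{zeroone}
Suppose $E$ is almost surely non-exceptional and $g_0$ exists with positive probability. Then $E$ is almost surely regular.
\end{lemma}
\noindent{\it Proof.} Let $S$ be the event that $E$ is non-exceptional and $g_0$ exists. By Fubini, for almost every $V\in S$ and every $y$, there is a $V'\in S$ differing from $V$ exactly at $y$. Then $(H-E)(g_0-g_0')=(V_y'-V_y)g_0'(y)\delta_y$, so $g_y$ exists. Hence $E$ is regular with positive probability. For any finite $\Lambda$, regularity is almost surely equivalent to the solvability of all finite $F\supset\Lambda$, which does not depend on $V_\Lambda$. Kolmogorov's zero-one law applies.\hfill$\Box$

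\medskip
In the next three lemmas $E$ is assumed to be almost surely regular. We consider the $\RR\times\ell^2$-valued random variables
$$
Z_x=\big(V_x,\,g_x(\cdot+x)\big),\qquad Y_x=\big(\xi_x,\,\psi_x(\cdot+x)\big).
$$
For finite $\Lambda$ and $m\notin\Lambda$, put $g_m^\Lambda=g_m-\Psi_\Lambda(g_m|_\Lambda)$. This is the unique $\ell^2$ function that vanishes on $\Lambda$ and satisfies $(H-E)g_m^\Lambda=\delta_m$ off $\Lambda$, so it does not depend on the potential in $\Lambda$. Since $g_m(y)=g_y(m)$ and $g_y\in\ell^2$,
\begin{equation}\label{far}
\|g_m-g_m^\Lambda\|\to0\quad\text{almost surely as }|m|\to\infty .
\end{equation}

\begin{lemma}\label{mixing}
Suppose $|m_k|\to\infty$ and $Z_{m_k}$ converges in law to $(v,g)$, where $g(0)\ne0$ almost surely. Let $Y=(v-1/g(0),\,g/g(0))$. Then for every event $S$ and every open $N\subset\RR\times\ell^2$,
$$
\liminf_{k\to\infty}\PP\big(S\cap\{Y_{m_k}\in N\}\big)\ge\PP(S)\,\PP(Y\in N).
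$$
\end{lemma}
\noindent{\it Proof.} If $S$ has positive probability and depends only on $V_\Lambda$, then \eqref{far} shows that the conditional law of $Z_{m_k}$ given $S$ converges to the law of $(v,g)$. So the conditional law of $Y_{m_k}$ converges to that of $Y$, and the inequality follows. A general event can be approximated by such $S$.\hfill$\Box$

\medskip
The speed of an eigenvalue under the perturbation $tW$ is $\langle\psi,W\psi\rangle/\|\psi\|^2$. We need to know that its law has no atoms.

\begin{lemma}\label{speed}
Let $W$ be bounded and non-constant, and let $\beta\in\RR$. Then almost surely $\langle\psi_0,(W-\beta)\psi_0\rangle\neq0$.
\end{lemma}
\noindent{\it Proof.} Choose $y$ with $W(y)\ne\beta$, and a finite $F$ containing $0$, $y$ and the neighbors of $y$. Fix $V$ off $F$. As $\Psi_F\delta_y=\delta_y$, the quadratic form $Q(c)=\langle\Psi_Fc,(W-\beta)\Psi_Fc\rangle$ is not zero. Its zeros therefore form a null subset of the hyperplane $c_0=1$. Now $\psi_0=\Psi_Fc$ with $c=\psi_0|_F$, all entries of $c$ are non-zero, and
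$$
V_x=(M_Fc)_x/c_x\quad\text{for } x\in F\setminus\{0\}.
$$
The right-hand sides define a smooth map between spaces of equal dimension, which takes null sets to null sets.\hfill$\Box$

\medskip
The next lemma is a relative of Wegner's lower bound on the density of states \cite{w}.

\begin{lemma}\label{positive}
If $E\in\sigma(\Delta+U)+(a,b)$, then $\PP(\xi_y\in(a,b))>0$ for some $y$.
\end{lemma}
\noindent{\it Proof.} Choose $v$ and $\delta>0$ with $E-v\in\sigma(\Delta+U)$ and $(v-\delta,v+\delta)\subset(a,b)$. Take a finitely supported unit vector $u$ with $\|(\Delta+U+v-E)u\|<\delta$. Let $F$ consist of the support of $u$ and its neighbors, and fix $V$ off $F$. Then $\Psi_F(u|_F)=u$, so $\|(v-M_F)u|_F\|<\delta$ and $M_F$ has an eigenvalue in $(a,b)$.

Hence the polynomial $\det(V_F-M_F)$ in the variables $V_x$, $x\in F$, vanishes somewhere in $(a,b)^F$. It is non-zero and affine in each variable, thus harmonic, so it takes both signs there. Changing one variable at a time, we find $y\in F$ and a non-empty open set of values in $(a,b)$ of the remaining variables for which it vanishes at some $V_y=s\in(a,b)$. For this value $E$ is an eigenvalue. The eigenvector solves the equation off $y$, so it is a multiple of $\psi_y$, and $\xi_y=s$. As $F$ is finite, some $y$ occurs with positive probability.\hfill$\Box$

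\medskip
Finally, we recall the fractional moment bound of Aizenman and Molchanov \cite{am}. If $q<1$, then the Green's function of the restriction of $H$ to any $\Lambda\subset\ZZ^d$ obeys
\begin{equation}\label{fm}
\EE\,|G_\Lambda(x,y;z)|^{1/2}\le Cq^{|x-y|_1},
\end{equation}
with $C$ independent of $U$, $\Lambda$ and the non-real number $z$. To check the constant, iterate the identity $G_\Lambda(x,y)=-G_\Lambda(x,x)\sum_{|x'-x|_1=1}G_{\Lambda\setminus\{x\}}(x',y)$, $x\neq y$, in finite volume. Then use $\int\rho(v)|v-\zeta|^{-1/2}dv\le2\sqrt{2\|\rho\|_\infty}$ at each site of the resulting self-avoiding walks. By Fatou's lemma, \eqref{fm} extends to real $z$ for finite $\Lambda$. Likewise, every almost surely non-exceptional $E$ is almost surely regular, and \eqref{fm} holds for $g_y(x)$.

\section{Level crossings and the absence of eigenvalues along lines}
Here we prove Theorem \ref{linear}, using Section 2 with $U=tW$. Consider the closed set
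$$
\cU=\big\{(t,E):E\in\ess(\Delta+tW)+\overline{(a,b)}\big\}.
$$
Almost surely, $\{t\}\times\ess(H_t)\subset\cU$ for all $t$. For bounded $(a,b)$ this follows from $\|V-\frac{a+b}2\|\le\frac{b-a}2$, and for a half-line from the min-max principle. We first show that in $\cU$ there are distant states available for resonance.

\begin{lemma}\label{supply}
Under the hypotheses of Theorem \ref{linear}, there is a countable family of sequences $(m_k)$, along each of which $W(\cdot+m_k)$ converges pointwise, with the following property. For almost every $(t,E)\in\cU$ such that $E$ is almost surely regular for $H_t$, one of the sequences satisfies the hypotheses of Lemma \ref{mixing}, and the first component of $Y$ lies in $(a,b)$ with positive probability.
\end{lemma}
\noindent{\it Proof.} The set $\ess(\Delta+tW)$ is the union of the spectra $\sigma(\Delta+tW_\infty)$, where $W_\infty$ runs over the pointwise limits of $W(\cdot+n_k)$ with $|n_k|\to\infty$; see \cite{ls}. Replacing $\overline{(a,b)}$ by $(a,b)$ in the definition of $\cU$ removes finitely many $E$ for each $t$. So, up to a null set, $\cU$ is covered by the open sets
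$$
\{(t,E):E\in\sigma(\Delta+tW_\infty)+(a,b)\},
$$
and countably many of them suffice. Fix one such $W_\infty$ and its sequence $(n_k)$. We may assume that $E$ is almost surely non-exceptional for the countably many random operators that appear below.

We claim that $E$ is almost surely regular for $H^\infty=\Delta+tW_\infty+V$ and that, for every $y$, $Z_{n_k+y}$ converges in law to the variable $Z_y^\infty$ of $H^\infty$. Given this, we apply Lemma \ref{positive} to $H^\infty$ and take $m_k=n_k+y$.

Suppose $W$ agrees with a periodic function $P$ off a finite set $\Lambda$. Replacing $W$ by $P$ changes neither the solvability of sets $F\supset\Lambda$ nor $g_m^\Lambda$. So regularity is preserved, and by \eqref{far} the change in $Z_m$ tends to zero almost surely. Since $P(\cdot+n_k)=W_\infty$ for large $k$, the claim follows from the translation invariance of $\PP$.

Suppose instead that $q<1$. Then $E$ is almost surely regular for $H^\infty$ and for $H^{(k)}=\Delta+tW(\cdot+n_k)+V$, and
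$$
g_y^{(k)}(x)-g_y^\infty(x)=t\big\langle g_x^{(k)},(W_\infty-W(\cdot+n_k))g_y^\infty\big\rangle .
$$
By \eqref{fm} the norms $\|g_x^{(k)}\|$ are tight, so this tends to zero in probability. As \eqref{fm} also controls the tails uniformly, $g_y^{(k)}\to g_y^\infty$ in $\ell^2$, in probability. The claim follows because $Z_{n_k+y}$ has the law of $Z_y^{(k)}$.\hfill$\Box$

\vspace{\baselineskip}
\noindent{\it Proof of Theorem \ref{linear}.} Let $\mu_t$ be the spectral measure of $\delta_0$ for $H_t$. It suffices to show that almost surely the set of $t$ for which $\mu_t$ has an atom $E$ with $(t,E)\in\cU$ is meager. Indeed, the same then holds for every $\delta_x$, since the hypotheses and $\cU$ are unchanged when $W$ is translated.

We begin with a category argument of the kind used in \cite{g1,dms}. For a compact interval $I$ with rational endpoints and a rational $w>0$, let $T(I,w)$ be the set of $t$ such that
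$$
\mu_t(I)<\tfrac54w\qquad\text{and}\qquad\mu_t(\{E\})\ge w\ \text{ for some $E\in I$ with $(t,E)\in\cU$.}
$$
These sets cover all the $t$ in question. By weak continuity, the first condition is open and the second closed, jointly in $(t,V)$. So $T(I,w)$ is nowhere dense unless it contains an interval. We must therefore show that for each compact interval $J$ with distinct rational endpoints, the Borel event
$$
\cA=\{V: J\subset T(I,w)\}
$$
has probability zero. Assume that $\PP(\cA)>0$. Observe that
\begin{equation}\label{forbid}
\text{if $V\in\cA$ and $t\in J$, then $\mu_t$ has no atom in $I$ of mass in $(\tfrac14w,w)$.}
\end{equation}
Let $\nu=dt\,dE\,d\PP$ on $J\times I\times\RR^{\ZZ^d}$, and let $V^s$ denote $V$ with $V_0$ replaced by $s$.

\medskip
\noindent{\it Step 1: The persistent state.} Let $\cS$ be the set of $(t,E,V)$ with $(t,E)\in(J\times I)\cap\cU$ such that $E$ is regular for $H_t$ and
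$$
\xi_0\in(a,b),\qquad V^{\xi_0}\in\cA,\qquad w\le\|\psi_0\|^{-2}\le\tfrac54w .
$$
We claim that $\nu(\cS)>0$. Fix $t\in J$. With positive probability, the set of $s\in(a,b)$ with $V^s\in\cA$ has positive measure. For such $s$, let $E_s$ be the atom of mass at least $w$. Let $\varphi_s$ be the projection of $\delta_0$ onto the eigenspace, normalized by $\varphi_s(0)=1$, so that the mass equals $\|\varphi_s\|^{-2}$. Then
$$
|s-s'|=|E_s-E_{s'}|\,|\langle\varphi_s,\varphi_{s'}\rangle|\le|E_s-E_{s'}|/w .
$$
Hence the $E_s$ form a set of positive outer measure. We have $(H_t-E_s)\varphi_s=(V_0-s)\delta_0$. So if $E_s$ is non-exceptional for $H_t$, then at this energy $g_0$ exists, $\psi_0=\varphi_s$ and $\xi_0=s$. Fubini's theorem and Lemma \ref{zeroone} prove the claim.

\medskip
\noindent{\it Step 2: A distant state with a different speed.} Let $D$ be the set of $(t,E)$ for which the section $\cS_{t,E}$ has positive probability. After passing to a subset of positive outer measure, we may assume that $E$ is almost surely regular and that a single sequence $(m_k)$ from Lemma \ref{supply} serves for all $(t,E)\in D$. Let $W_\infty=\lim W(\cdot+m_k)$.

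For $(t,E)\in D$, choose $(r_*,h)$ in the support of the law of $Y$ with $r_*\in(a,b)$. By Lemma \ref{speed}, we can then choose $(s_*,p)$ in the support of the law of $Y_0$ on $\cS_{t,E}$ with $s_*\in(a,b)$ and
\begin{equation}\label{transversal}
\frac{\langle p,Wp\rangle}{\|p\|^2}\ne\frac{\langle h,W_\infty h\rangle}{\|h\|^2}.
\end{equation}
Note that $p(0)=h(0)=1$ and $w\le\|p\|^{-2}\le\frac54w$. By separability, one of these quadruples $(s_*,p,r_*,h)$ has the property that each of its neighborhoods contains the quadruples of a set of $(t,E)$ of positive outer measure. We fix it.

Write $m=m_k$ and $h_m=h(\cdot-m)$. For $\varepsilon>0$, let $\cG_k$ be the subset of $\cS$ on which
$$
|\xi_0-s_*|<\varepsilon,\quad\|\psi_0-p\|<\varepsilon,\quad|\xi_m-r_*|<\varepsilon,\quad\|\psi_m-h_m\|<\varepsilon .
$$
Lemma \ref{mixing} and Fatou's lemma give
\begin{equation}\label{mass}
\liminf_{k\to\infty}\nu(\cG_k)>0 .
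\end{equation}
From now on $\varepsilon$ is fixed and small, and $k$ is large. Constants do not depend on $\varepsilon$ or $k$.

\medskip
\noindent{\it Step 3: Splitting the atom.} Let $F=\{0,m\}$, $\varphi_0=\Psi_F(1,0)$, $\varphi_m=\Psi_F(0,1)$, and write
$$
M_F=\begin{pmatrix}M_{0}&\tau\\ \tau&M_{m}\end{pmatrix},\qquad\alpha=\psi_0(m),\qquad\alpha'=\psi_m(0).
$$
We have $\psi_0=\varphi_0+\alpha\varphi_m$ and $\psi_m=\varphi_m+\alpha'\varphi_0$. On $\cG_k$ we have $|\alpha|,|\alpha'|\le2\varepsilon$, and therefore
\begin{equation}\label{close}
\|\varphi_0-p\|\le C\varepsilon,\qquad\|\varphi_m-h_m\|\le C\varepsilon .
\end{equation}
The equations for $\psi_0$ and $\psi_m$ on $F$ give $\xi_0=M_0+\tau\alpha$, $\xi_m=M_m+\tau\alpha'$ and $V_m\alpha=\tau+M_m\alpha$. Hence
$$
\tau=\frac{\alpha\,(V_m-\xi_m)}{1-\alpha\alpha'}\ne0 .
$$
Now $\alpha\to0$ pointwise on $\cS$, the law of $V_m$ is fixed, and $\xi_m$ is bounded on $\cG_k$. After removing from $\cG_k$ a set whose measure tends to zero, we may thus assume that $|\tau|\le\delta_k$ on $\cG_k$, where $\delta_k\to0$.

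Put $\kappa=\|p\|/\|h\|$ and
$$
s=M_0+\kappa\tau,\qquad r=M_m+\tau/\kappa .
$$
Then $|s-\xi_0|+|r-\xi_m|\le C\delta_k$. Let $\widetilde V$ be $V$ with $(V_0,V_m)$ replaced by $(s,r)$. The matrix
$$
\widetilde V_F-M_F=\tau\begin{pmatrix}\kappa&-1\\-1&1/\kappa\end{pmatrix}
$$
has rank one, and its kernel is spanned by $(1,\kappa)$. So $E$ is a simple eigenvalue of $\Delta+tW+\widetilde V$, with eigenvector $\varphi_0+\kappa\varphi_m$. The corresponding atom of $\mu_t$ has mass
$$
\|\varphi_0+\kappa\varphi_m\|^{-2}=\tfrac12\|p\|^{-2}+O(\varepsilon)+o(1)\in(\tfrac14w,w).
$$
By \eqref{forbid} and the definition of $\cS$,
\begin{equation}\label{inout}
V^{\xi_0}\in\cA\quad\text{and}\quad\widetilde V\notin\cA\qquad\text{on }\cG_k .
\end{equation}

\noindent{\it Step 4: The change of variables.} We claim that for all Borel sets $B\subset\RR^{\ZZ^d}$,
\begin{equation}\label{density}
\nu\big(\cG_k\cap\{\widetilde V\in B\}\big)\le C\,\PP(B),\qquad\nu\big(\cG_k\cap\{V^{\xi_0}\in B\}\big)\le C\,\PP(B).
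\end{equation}
Fix $V$ off $F$, and consider the set of $(t,E)$ for which $F$ is solvable and \eqref{close} holds. Neither this set nor the map $(t,E)\mapsto(s,r)$ depends on $V_F$. We have $\langle p,h_m\rangle\to0$, $\langle p,Wh_m\rangle\to0$ and $\langle h_m,Wh_m\rangle\to\langle h,W_\infty h\rangle$. So for any two points of the set, \eqref{green} gives
$$
\begin{pmatrix}s-s'\\ r-r'\end{pmatrix}=
\left[\begin{pmatrix}-\langle p,Wp\rangle&\|p\|^2\\-\langle h,W_\infty h\rangle&\|h\|^2\end{pmatrix}+O(\varepsilon)+o(1)\right]
\begin{pmatrix}t-t'\\E-E'\end{pmatrix}.
$$
The main term is invertible by \eqref{transversal}. Hence our map has a Lipschitz inverse, and the preimage of a planar set has measure at most $C$ times the measure of that set. On $\cG_k$, $s$ and $r$ lie within $2\varepsilon$ of $s_*$ and $r_*$, where $\rho$ is bounded below. Integrating over $V$ proves the first inequality.

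For the second, fix $t$ and the values of $V$ off the origin. By \eqref{green}, $\xi_0-\xi_0'=(E-E')\langle\psi_0,\psi_0'\rangle$, and $\langle\psi_0,\psi_0'\rangle\ge\frac12$ when both vectors are within $\varepsilon$ of $p$. The same argument now applies to the map $E\mapsto\xi_0$.

\medskip
\noindent{\it Step 5: Conclusion.} Given $\delta>0$, choose a uniformly continuous function $f$ of finitely many coordinates with $0\le f\le1$ and $\EE|f-1_\cA|<\delta$. By \eqref{inout} and \eqref{density},
$$
\nu(\cG_k)=\int_{\cG_k}\big(1_\cA(V^{\xi_0})-1_\cA(\widetilde V)\big)\,d\nu\le2C\delta+\int_{\cG_k}\big|f(V^{\xi_0})-f(\widetilde V)\big|\,d\nu .
$$
The two potentials differ only at $m$, on which $f$ does not depend for large $k$, and at the origin, where the difference is at most $C\delta_k$. So the last integral tends to zero. As $\delta$ is arbitrary, this contradicts \eqref{mass}.\hfill$\Box$

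\section{Exceptional times for the Ornstein--Uhlenbeck motion}
Here the roughness of a single coordinate allows us to reduce to the rank one theorem. Testing a random $G_\delta$ set against fixed compact sets is a standard way to bound its dimension from below; compare \cite{kpx}.

\vspace{\baselineskip}
\noindent{\it Proof of Theorem \ref{brown}.} Let $O_{x,n}$ be the set of $t$ for which all atoms of the spectral measure of $\delta_x$ have mass less than $1/n$. It is open by weak continuity. The set of times without eigenvalues is $\mathcal E=\bigcap_{x,n}O_{x,n}$. We claim that if $\nu$ is a compactly supported probability measure on $\RR$ with
\begin{equation}\label{energy}
\iint|t-t'|^{-1/2}\,d\nu(t)\,d\nu(t')<\infty ,
\end{equation}
then almost surely $O_{x,n}$ meets the support of $\nu$.

Condition on the processes at all sites other than $x$. Let $S_t$ be the set of $s$ such that $t\in O_{x,n}$ when $V_x(t)=s$. The set $\{(t,s):s\in S_t\}$ is open. For fixed $t$, almost surely $\sigma(H_t)=\RR$, and by Jak\v si\'c and Last \cite{jl} the spectral measures of the vectors $\delta_y$ are mutually equivalent. So that of $\delta_x$ has support $\RR$. The theorem of \cite{g1,dms} quoted in Section 1, applied in the cyclic subspace of $\delta_x$, shows that $S_t$ is dense. By Fubini, almost surely $S_t$ is dense for $\nu$-almost every $t$.

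Let $\gamma$ be the standard Gaussian measure. Divide $[-R,R]$ into $N$ equal intervals $Q_j$, and define
$$
f_t=\sum_j\frac{\gamma(Q_j)}{\gamma(S_t\cap Q_j)}\,1_{S_t\cap Q_j},\qquad X=\int f_t(V_x(t))\,d\nu(t).
$$
Averaging over $V_x$, we have $\EE X=\gamma([-R,R])$. For $t\ne t'$, the density of $(V_x(t),V_x(t'))$ with respect to $\gamma\otimes\gamma$ is continuous. On $[-R,R]^2$ it is at most $C_R(1+|t-t'|^{-1/2})$. As $N\to\infty$, the measures $f_t\,d\gamma$ converge weakly to the restriction of $\gamma$ to $[-R,R]$. Thus \eqref{energy} and dominated convergence give $\limsup_N\EE X^2\le1$, so $\liminf_N\PP(X>0)\ge\gamma([-R,R])^2$. If $X>0$, then $O_{x,n}$ meets the support of $\nu$. Letting $R\to\infty$ proves the claim.

Let $K$ be a self-similar Cantor set of dimension $\theta\in(\frac12,1)$. The natural measure on each of its countably many cylinder pieces obeys \eqref{energy}. So almost surely every $O_{x,n}\cap K$ is dense in $K$, and $\mathcal E\cap K\neq\emptyset$ by Baire's theorem.

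Given an interval $J$ with rational endpoints, take $K$ of diameter less than $|J|$ and apply this to the translates $K+u\subset J$. By Fubini, almost surely $\mathcal E$ meets almost all of them. Hence $(\mathcal E\cap J)-K$ has positive outer measure. It is a Lipschitz image of $(\mathcal E\cap J)\times K$, and $K$ has box dimension $\theta$, so $\dim_{\rm H}(\mathcal E\cap J)\ge1-\theta$. Now let $\theta\downarrow\frac12$ along a sequence.\hfill$\Box$

\section{The size of the exceptional set}
We show that at large disorder localization can fail only through a resonance between two boxes, and we count the times at which this happens. The passage from non-resonance to localization follows von Dreifus and Klein \cite{dk}.

\vspace{\baselineskip}
\noindent{\it Proof of Theorem \ref{dimension}.} Put $\eta=1$ for \eqref{line} and $\eta=\frac12$ for \eqref{ou}. It suffices to treat $t$ in a fixed compact interval $T$ and the spectral measure $\mu_t$ of $\delta_0$. We show that $\mu_t$ is always singular, and pure point off a set of dimension at most $1-\eta$. The lower bound for \eqref{ou} is then supplied by Theorem \ref{brown}.

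Let $q<1$ be as in \eqref{fm}, and fix $\varepsilon>0$ with $e^{15\varepsilon}q<1$. Let $H_{t,L,x}$ be the restriction of $H_t$ to $x+[-L,L]^d$, and $G_{t,L,x}$ its Green's function. Write $v_y(t)$ for the full potential of $H_t$ at $y$. Almost surely, for all large $L$ and for both $\ell=e^{-\varepsilon L/\eta}$ and $\ell=e^{-5\varepsilon L/\eta}$,
\begin{equation}\label{modulus}
|v_y(t)-v_y(t')|\le L\ell^\eta\qquad\text{if }|y|_\infty\le5L,\ t,t'\in T,\ |t-t'|\le\ell .
\end{equation}
This is clear for \eqref{line}. For \eqref{ou} it follows from Borel--Cantelli, since for a given site and a given time interval of length $2\ell$ the probability of failure is at most $Ce^{-cL^2}$.

Take a grid of times in $T$ with spacing $e^{-5\varepsilon L/\eta}$ and a grid of energies in $[-L,L]$ with spacing $e^{-4\varepsilon L}$. There are at most $CLe^{14\varepsilon L}$ pairs. By \eqref{fm}, Chebyshev's inequality and Borel--Cantelli, almost surely for all large $L$ we have $|G_{t,L,x}(x,y;E)|\le e^{-\varepsilon L}$ at all these pairs, whenever $|x|_\infty\le4L$ and $|y-x|_\infty=L$.

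Call $x$ \emph{resonant} if $\operatorname{dist}(E,\sigma(H_{t,L,x}))<e^{-\varepsilon L}$. By \eqref{modulus}, moving $(t,E)$ to the nearest grid point changes $H_{t,L,x}-E$ by at most $2e^{-4\varepsilon L}$ in norm. If $x$ is not resonant, this changes the resolvent by at most $4e^{-2\varepsilon L}$. So for large $L$, all $t\in T$, all $|E|\le L$ and all non-resonant $x$ with $|x|_\infty\le4L$, every solution of $H_tu=Eu$ satisfies
\begin{equation}\label{decay}
|u(x)|\le CL^{d-1}e^{-\varepsilon L}\max_{|y|_\infty\le5L+1}|u(y)| .
\end{equation}

Recall that for $\mu_t$-almost every $E$ there is a polynomially bounded solution $u$ with $u(0)=1$. For such $E$, \eqref{decay} forces the origin to be resonant for all large $L$. This confines $E$, for each large $L$, to a set of measure at most $2(2L+1)^de^{-\varepsilon L}$. Hence $\mu_t$ is singular for every $t\in T$.

Let $D_L$ be the set of $t\in T$ for which
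$$
\operatorname{dist}\big(\sigma(H_{t,L,0}),\sigma(H_{t,L,x})\big)\le2e^{-\varepsilon L}\quad\text{for some $x$ with }2L<|x|_\infty\le4L .
$$
If $t\notin\limsup D_L$, then for large $L$ none of these $x$ is resonant. Applying \eqref{decay} with $L=\lceil|x|_\infty/4\rceil$ shows that $u$ decays exponentially. So $\mu_t$ is pure point.

It remains to bound the dimension of $\limsup D_L$. Let $\ell=e^{-\varepsilon L/\eta}$ and take a grid of times with spacing $\ell$. If $t\in D_L$, then by \eqref{modulus} the distance above is at most $(2+2L)\ell^\eta$ at the nearest grid point. The two boxes are disjoint, so by independence and Wegner's estimate \cite{w} this has probability at most $CL^{3d+1}\ell^\eta$ at a given grid point. Thus for large $L$, $D_L$ is covered by $N_L$ intervals of length $2\ell$, where $\EE N_L\le CL^{3d+1}\ell^{\eta-1}$. For $\theta>1-\eta$ it follows that $\sum_LN_Le^{-\theta\varepsilon L/\eta}<\infty$ almost surely, and so $\dim_{\rm H}(\limsup D_L)\le1-\eta$.\hfill$\Box$

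\end{document}
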